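\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{A Short Proof of the Density Formulas for the Measure of Self-Affine Sets
\footnotetext{Math Subject Classifications. 28A78, 28A80.}
\footnotetext{Keywords. Self-affine sets, Lebesgue measure, Hausdorff content, upper Beurling density.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the self-affine set generated by an expanding matrix $B$ and a finite digit set $\mathcal{D}\ni 0$, and let $\mu$ count the finite expansions in base $B$ with digits in $\mathcal{D}$. Fu and Gabardo proved that the Lebesgue measure of $K$ is the reciprocal of the upper Beurling density of $\mu$ when $\card(\mathcal{D})=\lvert\det B\rvert$, and that an analogous formula gives the Hausdorff measure of $K$ when $B$ is a similarity. We prove both formulas from the definitions, using subadditivity and a count of expansions. The argument needs no separation condition, density theorem or invariant measure, and it treats sets of zero and of positive measure together.
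\end{abstract}

\section{Introduction}

Fix a real $n\times n$ matrix $B$ which is \emph{expanding}, meaning that its eigenvalues lie outside the closed unit disk. Fix also a finite \emph{digit set} $\mathcal{D}\subset\mathbb{R}^n$ containing $0$, and put $m=\card(\mathcal{D})$. The equation
\begin{equation}\label{e-set}
BK=\bigcup_{d\in\mathcal{D}}(K+d)
\end{equation}
has exactly one non-empty compact solution $K=K(B,\mathcal{D})$, the \emph{self-affine set} of the pair $(B,\mathcal{D})$ (see \cite{H,LW}). The same pair generates a measure which counts expansions with their multiplicities:
\begin{equation}\label{e-mu}
\mu=\lim_{k\to\infty}\mu_k,\qquad
\mu_k=\sum_{d_0,\dotsc,d_{k-1}\in\mathcal{D}}\delta_{d_0+Bd_1+\dotsb+B^{k-1}d_{k-1}}.
\end{equation}

Suppose first that $m=\lvert\det B\rvert$. Lagarias and Wang \cite{LW} showed that the Lebesgue measure $|K|$ is positive exactly when the expansions of each length are distinct and the set of all expansions is uniformly discrete. Fu and Gabardo \cite{FG} found the value of $|K|$. Let $I_N(z)=z+[-N/2,N/2]^n$, and let
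$$
D^+(\mu)=\limsup_{N\to\infty}\,\sup_{z\in\mathbb{R}^n}\frac{\mu(I_N(z))}{N^n}
$$
be the \emph{upper Beurling density} of $\mu$. Throughout, $1/\infty=0$, $1/0=\infty$ and $0\cdot\infty=0$.

\begin{theorem}[\cite{FG}]\label{Lebesgue}
If $m=\lvert\det B\rvert$, then $|K|=(D^+(\mu))^{-1}$.
\end{theorem}

Suppose next that $B$ is a \emph{similarity}, that is, $B=\rho R$ with $\rho>1$ and $R$ orthogonal. The \emph{similarity dimension} $s$ is defined by $\rho^s=m$, and the \emph{upper $s$-density} of $\mu$ is
$$
\mathcal{E}_s^+(\mu)=\lim_{r\to\infty}\,\sup_{\diam U\ge r}\frac{\mu(U)}{(\diam U)^s},
$$
where $U$ ranges over the compact convex sets. The second formula of Fu and Gabardo concerns the Hausdorff measure $\mathcal{H}^s$.

\begin{theorem}[\cite{FG}]\label{hausdorff}
If $B$ is a similarity and $s$ is the similarity dimension, then $\mathcal{H}^s(K)=(\mathcal{E}_s^+(\mu))^{-1}$.
\end{theorem}

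In \cite{FG} this is stated for $m\le\lvert\det B\rvert$, a restriction that our proof does not use.

The proofs in \cite{FG} separate the cases of zero and of positive measure. That of Theorem \ref{Lebesgue} uses the criterion of Lagarias and Wang, their theorem that $K$ has interior points when $|K|>0$, and Gabardo's description of $D^+$ by convolution inequalities \cite{G}. That of Theorem \ref{hausdorff} uses Schief's theorem \cite{S}, a characterization of the open set condition due to He and Lau \cite{HL}, the identification of the invariant measure with normalized Hausdorff measure \cite{H}, and the upper convex density theorem \cite{F}. Fu, Gabardo and Qiu \cite{FGQ} later treated pseudo Hausdorff measures, again by means of convex densities and a division into cases according to the open set condition. These are the only earlier proofs we know of.

We use none of these results. The set $B^kK$ is a union of $m^k$ translates of $K$, one for each expansion of length $k$, and its measure is $m^k$ times that of $K$. So too many expansions cannot lie in one set, for $B^kK$ could then be covered too cheaply. This bounds the density of $\mu$ from above. On the other hand, all $m^k$ expansions lie in $B^kK$, and this bounds the density from below.

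The ingredients have a history. Playing subadditivity against scaling to limit overlaps is an idea found in Bandt and Graf \cite{BG} and in Schief \cite{S}. Lemma \ref{l-key} is a version of it which counts the pieces. The equality of Hausdorff measure and content in Lemma \ref{l-content} is known \cite{BG,FF}, and we include its short proof. The lower bounds for the density are discrete forms of the mass distribution principle, and approximation of $K$ by thickened sets of expansions already appears in \cite{LW}. Formulas for $\mathcal{H}^s(K)$ as the reciprocal of a maximal density go back to Marion \cite{M} and Ayer and Strichartz \cite{AS}. Our contribution is to apply these ideas directly to $\mu$, where they suffice for both theorems.

Section 2 contains the lemma common to the two proofs. Theorem \ref{Lebesgue} is proved in Section 3, with an explicit error bound, and Theorem \ref{hausdorff} in Section 4. Section 5 is an illustration, in which we recover the measure of the Cantor sets considered in \cite{FG}.

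\section{Preliminaries}

We write $\Delta=\diam K$. For a word $w=(d_0,\dotsc,d_{k-1})\in\mathcal{D}^k$, put $\ell_w=\sum_{j<k}B^jd_j$. Then $\mu_k(U)$ is the number of $w\in\mathcal{D}^k$ with $\ell_w\in U$. Appending the digit $0$ to $w$ does not change $\ell_w$, so $\mu_k(U)$ increases to $\mu(U)\in[0,\infty]$ for every set $U$. Iteration of (\ref{e-set}) gives
\begin{equation}\label{e-iter}
B^kK=\bigcup_{w\in\mathcal{D}^k}(K+\ell_w).
\end{equation}
Since $K$ is closed, $B^{-k}K\subset K$ and $B^{-k}\to0$, we have $0\in K$. Therefore
\begin{equation}\label{e-mass}
\ell_w\in B^kK\quad\text{for all $m^k$ words } w\in\mathcal{D}^k.
\end{equation}

\begin{lemma}\label{l-key}
Let $\nu$ be a translation-invariant outer measure on $\mathbb{R}^n$ such that $\nu(K)<\infty$ and $\nu(BE)=m\,\nu(E)$ for all $E$. Then, for every $U\subset\mathbb{R}^n$,
$$
\mu(U)\,\nu(K)\le\nu(U+K).
$$
\end{lemma}

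\begin{proof}
In (\ref{e-iter}), the $\mu_k(U)$ translates with $\ell_w\in U$ are all contained in $U+K$. Each of the others has outer measure $\nu(K)$. Hence
$$
m^k\nu(K)=\nu(B^kK)\le\nu(U+K)+\bigl(m^k-\mu_k(U)\bigr)\nu(K).
$$
Cancel $m^k\nu(K)$ and let $k\to\infty$.
\end{proof}

\section{The Lebesgue measure of self-affine sets}

Put $M_N=\sup_{z}\mu(I_N(z))\in[1,\infty]$. The following estimate holds at every scale, and its limit as $N\to\infty$ is Theorem \ref{Lebesgue}.

\begin{theorem}\label{t-scale}
If $m=\lvert\det B\rvert$, then for every $N>0$,
\begin{equation}\label{e-scale}
\frac{N^n}{M_N}\le|K|\le\frac{(N+\Delta)^n}{M_N}.
\end{equation}
In particular, $M_N/N^n\to|K|^{-1}$ as $N\to\infty$.
\end{theorem}

\begin{proof}
The set $I_N(z)+K$ lies in a cube of side $N+\Delta$. Lemma \ref{l-key}, applied to Lebesgue outer measure, gives $\mu(I_N(z))\,|K|\le(N+\Delta)^n$. Taking the supremum over $z$ proves the second inequality.

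For the first we may assume $M_N<\infty$. Let $Q=I_N(0)$. The function
$$
z\longmapsto\mu_k(I_N(z))=\sum_{w\in\mathcal{D}^k}\chi_{\ell_w+Q}(z)
$$
has integral $m^kN^n$ and is bounded by $M_N$. By (\ref{e-mass}), it vanishes outside $B^kK+Q$. Thus
$$
m^kN^n\le M_N\,|B^kK+Q|=M_N\,m^k\,|K+B^{-k}Q|.
$$
Given $\varepsilon>0$, the set $K+B^{-k}Q$ lies in the $\varepsilon$-neighborhood $K_\varepsilon$ of $K$ for large $k$, so $N^n\le M_N|K_\varepsilon|$. As $K$ is compact, $|K_\varepsilon|\to|K|$ when $\varepsilon\to0$. This proves (\ref{e-scale}).

Finally, (\ref{e-scale}) places $N^n/M_N$ between $(1+\Delta/N)^{-n}|K|$ and $|K|$, which gives the limit.
\end{proof}

\section{The Hausdorff measure of self-similar sets}

In this section $B$ is a similarity with factor $\rho$, and $\rho^s=m$. If $m=1$, then $s=0$, $K=\{0\}$, $\mu=\delta_0$, and both sides in Theorem \ref{hausdorff} equal $1$. So we assume $s>0$.

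For $0<\delta\le\infty$, let $\mathcal{H}^s_\delta(E)$ be the infimum of $\sum_i(\diam E_i)^s$ over the countable covers of $E$ by sets of diameter less than $\delta$. Then $\mathcal{H}^s=\sup_{\delta>0}\mathcal{H}^s_\delta$. The \emph{Hausdorff content} $\mathcal{H}^s_\infty$ is a translation-invariant outer measure, and its definition shows that
$$
\mathcal{H}^s_\infty(BE)=m\,\mathcal{H}^s_\infty(E),\qquad \mathcal{H}^s_\infty(E)\le(\diam E)^s.
$$

\begin{lemma}[cf.\ \cite{BG,FF}]\label{l-content}
$\mathcal{H}^s(K)=\mathcal{H}^s_\infty(K)$.
\end{lemma}

\begin{proof}
Let $\{E_i\}$ be a countable cover of $K$, which we may take to consist of subsets of $K$. By (\ref{e-iter}), the sets $B^{-k}(E_i+\ell_w)$, $w\in\mathcal{D}^k$, also cover $K$. Their diameters are at most $\rho^{-k}\Delta$, and the $s$-th powers of these diameters add up to
$$
m^k\rho^{-ks}\sum_i(\diam E_i)^s=\sum_i(\diam E_i)^s.
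$$
Letting $k\to\infty$ gives $\mathcal{H}^s(K)\le\mathcal{H}^s_\infty(K)$. The reverse inequality holds for any set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
Apply Lemma \ref{l-key} with $\nu=\mathcal{H}^s_\infty$. By Lemma \ref{l-content}, every non-empty bounded set $U$ satisfies
\begin{equation}\label{e-upper}
\mu(U)\,\mathcal{H}^s(K)\le\mathcal{H}^s_\infty(U+K)\le(\diam U+\Delta)^s.
\end{equation}
Dividing by $(\diam U)^s$ and letting $\diam U\to\infty$, we obtain $\mathcal{E}_s^+(\mu)\le(\mathcal{H}^s(K))^{-1}$.

For the reverse inequality, it suffices to show that $c\,\mathcal{H}^s(K)\ge1$ whenever $\mathcal{E}_s^+(\mu)<c<\infty$. Choose $r$ such that $\mu(U)\le c\,(\diam U)^s$ for all compact convex $U$ with $\diam U\ge r$.

Given $\varepsilon>0$, take a countable cover $\{E_i\}$ of $K$ with $\sum_i(\diam E_i)^s<\mathcal{H}^s(K)+\varepsilon$. Replace each $E_i$ by a closed neighborhood $U_i$ of its convex hull. A set and its convex hull have the same diameter, so the strict inequality persists if the neighborhoods are thin enough. The interiors of the $U_i$ cover the compact set $K$. Hence finitely many of these sets, say $U_1,\dotsc,U_p$, cover $K$, and each is compact and convex with positive diameter.

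For large $k$, the sets $B^kU_1,\dotsc,B^kU_p$ all have diameter at least $r$. They cover $B^kK$, so (\ref{e-mass}) gives
$$
m^k\le\sum_{i=1}^p\mu(B^kU_i)\le c\,\rho^{ks}\sum_{i=1}^p(\diam U_i)^s\le c\,m^k\bigl(\mathcal{H}^s(K)+\varepsilon\bigr).
$$
Divide by $m^k$ and let $\varepsilon\to0$.
\end{proof}

\section{The Hausdorff measure of a class of Cantor sets}

The bound (\ref{e-upper}) also suggests the right inequality to prove in examples. Combined with the classical concavity argument for the middle-third set (see \cite{F}), it shortens the computation made in \cite{FG} for $\rho\ge3$.

\begin{proposition}
Let $\rho\ge2$, $d>0$ and $s=\log2/\log\rho$. The set $K=K(\rho,\{0,d\})\subset\mathbb{R}$ has measure $\mathcal{H}^s(K)=\bigl(d/(\rho-1)\bigr)^s$.
\end{proposition}

\begin{proof}
By scaling we may take $d=\rho-1$. Then $K\subset[0,1]$, so $\mathcal{H}^s(K)\le1$ by Lemma \ref{l-content}. We show by induction on $k$ that
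\begin{equation}\label{e-cantor}
\mu_k([a,b])\le(b-a+1)^s\qquad\text{whenever } a\le b.
\end{equation}
This gives $\mathcal{E}_s^+(\mu)\le1$, and so $\mathcal{H}^s(K)\ge1$ by Theorem \ref{hausdorff}.

The claim is clear for $\mu_0=\delta_0$. The measure $\mu_{k+1}$ is the sum of $\mu_k$, which is carried by $[0,\rho^k-1]$, and its translate by $t=(\rho-1)\rho^k$. If $[a,b]$ receives mass from at most one of these two parts, the induction hypothesis applies. Otherwise, after shrinking the interval, we may assume
$$
0\le a\le\rho^k-1<t\le b\le t+\rho^k-1.
$$
The numbers $u=\rho^k-a$ and $v=b-t+1$ are then at most $\rho^k$. The induction hypothesis, the concavity of $x^s$ and the identity $\rho^s=2$ give
$$
\mu_{k+1}([a,b])\le u^s+v^s\le\Bigl(\rho\,\frac{u+v}{2}\Bigr)^s
\le\bigl(u+v+(\rho-2)\rho^k\bigr)^s=(b-a+1)^s.
$$
This proves (\ref{e-cantor}).
\end{proof}

\end{document}
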